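\documentclass[10pt, leqno, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}

\swapnumbers
\theoremstyle{definition}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{Rem}[Le]{Remark}
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Theo}[Le]{Theorem}
\newtheorem{Prop}[Le]{Proposition}
\newtheorem{Sit}[Le]{Situation}
\newtheorem{Nota}[Le]{Notation}

\begin{document}

\title[Dagger closure in regular rings: an elementary proof]{Dagger closure in regular rings of equal characteristic: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A35, 13A18; Secondary 13B22}

\begin{abstract}
We give an elementary proof of the theorem of Brenner and St\"abler that every ideal of a regular domain containing a field is dagger closed. It uses no big Cohen--Macaulay algebras, no tight closure theory and no form of Artin approximation. Characteristic zero is reduced to finite fields by truncating power series.
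\end{abstract}

\maketitle

\section*{Introduction}
The dagger closure of an ideal $I$ in a domain $R$ consists of the elements which almost belong to $I$ after an integral extension. Here ``almost'' is measured by valuations: one asks that $af \in IR^+$ for elements $a$ of arbitrarily small value in the absolute integral closure $R^+$.

The notion goes back to Hochster and Huneke \cite{HHdagger}, who used it to describe tight closure in complete local domains of positive characteristic. Brenner and St\"abler defined it for all domains and showed that $I^\dagger = I$ whenever $R$ is regular and contains a field \cite[Theorem 2.5]{BS}. Their proof rests on the weakly functorial big Cohen--Macaulay algebras of \cite{HHbig} and on the relation of these algebras to tight closure in characteristic zero.

The theorem can also be deduced from the inclusion of the limit closure of a parameter ideal in its integral closure, which Ma, Quy and Smirnov prove using big Cohen--Macaulay algebras and solid closure \cite[Theorem 11]{MQS}. One can avoid big algebras by using colon-capturing in characteristic zero (\cite{HHzero}, \cite{AS}) or, most economically, by combining a Frobenius argument with Hochster's reduction to positive characteristic \cite{Topics}. In characteristic zero all these routes depend on Artin's approximation theorem \cite{Artin} or on a strengthening of it. Approximation is needed because they carry exact equations between power series over to positive characteristic.

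In this paper we prove the theorem in full (Theorem \ref{main}) without approximation. The point is that the Frobenius argument can be run on a congruence modulo a power of the maximal ideal, with an exponent that does not depend on the characteristic (Lemma \ref{key}). Hypothesis and conclusion then involve only finitely many coefficients, so the statement passes directly from finite fields to all fields. The Cayley--Hamilton theorem links it to $R^+$. The deepest result used is Cohen's structure theorem.

Several ingredients are classical. The reduction to powers of the variables and the Frobenius computation with monomials follow Hochster's work on the monomial conjecture \cite{Contracted}. Complete intersections mapping onto a given ring are used in that context by Strooker and St\"uckrad \cite{SS}. Specialisation to finite fields is familiar from \cite{PS}, and playing a fixed multiplier against growing powers is the basic device of tight closure. What we have not found in the literature is Lemma \ref{key} and its use in place of approximation.

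\section{Preliminaries}
This section fixes the definitions, lists the textbook facts we use and proves two simple lemmas. For a domain $R$, let $R^+$ be the ring of all elements integral over $R$ in an algebraic closure of the fraction field. Valuations are written additively, and only $0$ has value $\infty$. A valuation has rank at most one if its value group is a subgroup of $\mathbb{R}$.

\begin{Def}[{\cite[Definition 1.4]{BS}}]
Let $I$ be an ideal of a domain $R$. Its \emph{dagger closure} $I^\dagger$ is the set of those $f \in R$ for which, given any valuation $\nu$ of rank at most one on $R^+$ and any $\eps > 0$, some $a \in R^+$ satisfies $\nu(a) < \eps$ and $af \in IR^+$.
\end{Def}

Apart from linear algebra we use only the following facts.
\begin{enumerate}[(F1)]
\item Let $(R, \fm)$ be a noetherian local ring. Then $R \to \widehat{R}$ is faithfully flat, and $I = \bigcap_s (I + \fm^s)$ for every ideal $I$. If $R$ is regular of dimension $d$ and contains a field, then $\widehat{R} \cong k[[x_1, \ldots, x_d]]$ with $k = R/\fm$ (see \cite[\S\S 8, 28, 29]{Matsumura}).
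\item A $\mathbb{Q}$-valued valuation on a field extends to a $\mathbb{Q}$-valued valuation on its algebraic closure (see \cite[Chapter VI]{ZS}).
\item The quotient of a finitely generated $\mathbb{Z}$-algebra by a maximal ideal is a finite field (see \cite[Theorem 4.19]{Eisenbud}).
\end{enumerate}

\begin{Nota}
\label{notation}
Throughout, $D = k[[x_1, \ldots, x_d]]$ is a power series ring over a field $k$, with $d \geq 1$ and maximal ideal $\fm$. Using (F2) we extend the $\fm$-adic order on $D$ to a $\mathbb{Q}$-valued valuation $\nu$ on $D^+$. We put $w = x_1 \cdots x_d$ and $\fq_s = (x_1^s, \ldots, x_d^s)$. Inspection of monomials shows that, for $s \geq 1$ and $u \geq 0$,
\begin{equation}
\label{monomials}
\fm^{ds} \subseteq \fq_s \subseteq \fm^s \qquad \text{and} \qquad (\fq_{s+u} : w^u) = \fq_s.
\end{equation}
\end{Nota}

\begin{Le}
\label{roots}
Let $\mu$ be a real valuation on a domain and $\rho \in \mathbb{R}$. Suppose that $\beta^n + c_1 \beta^{n-1} + \ldots + c_n = 0$, where $\mu(c_j) \geq j\rho$ for all $j$. Then $\mu(\beta) \geq \rho$.
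\end{Le}
\begin{proof}
Otherwise every $c_j \beta^{n-j}$ has larger value than $\beta^n$, and the sum is not zero.
\end{proof}

\begin{Le}
\label{socle}
Let $I$ be an ideal of $D$ and $f \in D \setminus I$. Then there are $t \geq 1$ and $g \in D$ with $gI \subseteq \fq_t$ and $gf \equiv w^{t-1} \bmod \fq_t$.
\end{Le}
\begin{proof}
By (F1) we have $f \notin I + \fq_t$ for some $t$. Let $\lambda \colon D/\fq_t \to k$ be the coefficient of $w^{t-1}$. The bilinear form $\lambda(uv)$ on $D/\fq_t$ is nondegenerate, since the monomials $x^\alpha$ dividing $w^{t-1}$ and the monomials $w^{t-1}/x^\alpha$ are dual bases. So there is $g \in D$ with $\lambda(gI) = 0$ and $\lambda(gf) \neq 0$. As $I$ is an ideal, nondegeneracy gives $gI \subseteq \fq_t$.

Let $\gamma x^\alpha$ be a nonzero term of least degree of $gf$ in $D/\fq_t$. In any other term some $x_i$ has exponent larger than $\alpha_i$, so that term is killed by $w^{t-1}/x^\alpha$. It remains to replace $g$ by $\gamma^{-1} (w^{t-1}/x^\alpha) g$.
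\end{proof}

\section{Triviality of dagger closure in regular domains}
In view of Lemma \ref{socle}, we have to bound $\nu(a_0)$ from below in a relation $a_0 w^{t-1} = \sum_{i=1}^d a_i x_i^t$ over $D^+$. We do this in a free $D$-algebra which retains only an integral equation for each $a_i$.

\begin{Sit}
\label{situation}
Let $t \geq 1$, and let $P_i \in D[T_i]$ be monic of positive degree for $0 \leq i \leq d$. Put
\[
C = D[T_0, \ldots, T_d]/(P_0, \ldots, P_d), \qquad h = T_0 w^{t-1} - \sum_{i=1}^d T_i x_i^t \in C.
\]
Then $C$ is free over $D$, say of rank $n$, on the monomials $T^\alpha$ with $\alpha_i < \deg P_i$. For $b \in C$ we write
\[
\chi_b(Z) = Z^n + c_1(b) Z^{n-1} + \ldots + c_n(b) \in D[Z]
\]
for the characteristic polynomial of multiplication by $b$.
\end{Sit}

\begin{Le}
\label{key}
In Situation \ref{situation}, let $r \geq 1$ and $N = 2rdt$. If $e \in C$ satisfies $eh^r \in \fm^N C$, then $c_j(eT_0^r) \in \fm^{rj}$ for $1 \leq j \leq n$.
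\end{Le}
\begin{proof}
Put $b = eT_0^r$. Suppose first that $k$ has characteristic $p > 0$. Let $q \geq r$ be a power of $p$ and $\ell = \lfloor q/r \rfloor$, so that $r\ell \leq q < r(\ell + 1) \leq 2r\ell$. Then $N\ell \geq dtq$, and \eqref{monomials} gives
\[
e^\ell h^q = (eh^r)^\ell \, h^{q - r\ell} \in \fm^{N\ell} C \subseteq \fq_{tq} C.
\]
Since $h^q = T_0^q w^{(t-1)q} - \sum_{i=1}^d T_i^q x_i^{tq}$, it follows that $e^\ell T_0^q w^{(t-1)q} \in \fq_{tq} C$. As $C$ is free, we may apply \eqref{monomials} in each coordinate and obtain $e^\ell T_0^q \in \fq_q C \subseteq \fm^{r\ell} C$. Now $b^{\ell + 1}$ is a multiple of $e^\ell T_0^q$, so
\[
b^{\ell+1} \in \fm^{r\ell} C, \qquad \text{and hence} \qquad c_j(b^{\ell+1}) \in \fm^{r\ell j} \text{ for all } j.
\]
If $\beta \in D^+$ is a root of $\chi_b$, then $\beta^{\ell+1}$ is a root of $\chi_{b^{\ell+1}}$, and Lemma \ref{roots} yields $(\ell + 1)\nu(\beta) \geq r\ell$. Letting $q \to \infty$ we find $\nu(\beta) \geq r$. Up to sign, $c_j(b)$ is the $j$-th elementary symmetric function of the roots of $\chi_b$. Thus $c_j(b) \in \fm^{rj}$.

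Now let $k$ have characteristic zero, and suppose that a monomial of degree less than $rj$ occurs in $c_j(b)$ with coefficient $\gamma \neq 0$. Represent $e$ by a polynomial $E \in D[T_0, \ldots, T_d]$. Delete from $E, P_0, \ldots, P_d$ all terms of degree at least $L = \max(N, rn)$ in the $x_i$. This changes neither the algebra $C/\fm^L C$ with its monomial basis nor the class of $e$ in it. So the hypothesis still holds and $\gamma$ is unchanged.

After this truncation $E, P_0, \ldots, P_d$ lie in $A[x, T]$ for a finitely generated $\mathbb{Z}$-algebra $A \subseteq k$, which we choose to contain $\gamma$ and $\gamma^{-1}$. By (F3) there is a homomorphism from $A$ to a finite field $k'$. Since the $P_i$ are monic, $A[x,T]/(P_0, \ldots, P_d)$ is free over $A[x]$ on the same monomial basis as $C$. Hence $c_j(b)$ and the coordinates of $eh^r$ lie in $A[x]$, and their formation commutes with $A \to k'$. Over $k'[[x_1, \ldots, x_d]]$, therefore, the coordinates of $eh^r$ still have no terms of degree less than $N$. But $c_j(b)$ keeps a term of degree less than $rj$, because $\gamma$ is a unit of $A$. This contradicts the first case.
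\end{proof}

\begin{Prop}
\label{bound}
Let $t \geq 1$ and $a \in D^+$ with $aw^{t-1} \in \fq_t D^+$. Then $\mu(a) \geq \min_i \mu(x_i)$ for every real valuation $\mu$ on $D^+$ which is non-negative on $D$. In particular, $\nu(a) \geq 1$.
\end{Prop}
\begin{proof}
Put $a_0 = a$ and write $a_0 w^{t-1} = \sum_{i=1}^d a_i x_i^t$ with $a_i \in D^+$. Choose monic polynomials $P_i$ over $D$ with $P_i(a_i) = 0$, and form $C$ and $h$ as in Situation \ref{situation}. The $D$-algebra homomorphism $\varphi \colon C \to D^+$, $T_i \mapsto a_i$, sends $h$ to $0$.

Write $\chi_h(Z) = Z^s G(Z)$ with $G(0) \neq 0$, and put $e = G(h)$. Then $\varphi(e) = G(0)$. By the Cayley--Hamilton theorem $eh^r = 0$ for every $r \geq n$. For these $r$, Lemma \ref{key} shows that $b = eT_0^r$ satisfies $c_j(b) \in \fm^{rj}$ for all $j$. Again by Cayley--Hamilton, $\varphi(b) = G(0)\, a^r$ is a root of $\chi_b$. Lemma \ref{roots} therefore gives
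\[
\mu(G(0)) + r\mu(a) \geq r \min_i \mu(x_i).
\]
Here $\mu(G(0))$ is finite and independent of $r$. Divide by $r$ and let $r \to \infty$.
\end{proof}

\begin{Theo}[Brenner--St\"abler]
\label{main}
Every ideal $I$ of a regular noetherian domain $R$ containing a field satisfies $I^\dagger = I$.
\end{Theo}
\begin{proof}
The multiplier $a = 1$ shows that $I \subseteq I^\dagger$. Let $f \in R \setminus I$. If $R$ is a field, then $I = 0$ and $af \in IR^+$ forces $a = 0$, so the trivial valuation shows that $f \notin I^\dagger$.

Otherwise let $D$ be the completion of $R$ at a maximal ideal containing $(I : f)$. By (F1), $D$ is a power series ring as in Notation \ref{notation}, it contains $R$, and $f \notin ID$. Extend the inclusion to an embedding $R^+ \subseteq D^+$. Then $\nu$ restricts to a valuation of rank at most one on $R^+$.

Choose $t$ and $g$ for $ID$ and $f$ as in Lemma \ref{socle}. If $a \in R^+$ satisfies $af \in IR^+$, then multiplication by $g$ gives $aw^{t-1} \in \fq_t D^+$. Hence $\nu(a) \geq 1$ by Proposition \ref{bound}, and so $f \notin I^\dagger$.
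\end{proof}

\begin{Rem}
Truncation will in general destroy both the equation $eh^r = 0$ and the existence of a map $C \to D^+$ killing $h$. To preserve them one would need an approximation theorem. Lemma \ref{key} needs neither, because raising $eh^r$ to the power $\lfloor q/r \rfloor$ turns the fixed precision $N$ into a precision that grows linearly with $q$. The truncation and the finite field may vary with $r$. This does no harm, since the limit $r \to \infty$ is taken over the original field, where $G(0)$ is fixed.
\end{Rem}

\section{Consequences of the valuation bound}
Two companion results of \cite{BS} also follow from Proposition \ref{bound}.

For an $\mathbb{N}$-graded domain $R$, let $R^{+\mathrm{GR}}$ be a maximal $\mathbb{Q}_{\geq 0}$-graded subring of $R^+$ extending the grading, and let $\mu(a)$ be the least degree occurring in $a \in R^{+\mathrm{GR}}$. The \emph{graded dagger closure} $I^{\dagger \mathrm{GR}}$ is defined like $I^\dagger$, with $R^{+\mathrm{GR}}$ in place of $R^+$ and with the single valuation $\mu$.

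\begin{Cor}[{cf.\ \cite[Corollary 2.7]{BS}}]
Let $R = k[x_1, \ldots, x_d]$ with $d \geq 1$ and variables of positive degree. Then $I^{\dagger \mathrm{GR}} = I$ for every homogeneous ideal $I$.
\end{Cor}
\begin{proof}
Let $f \in R \setminus I$ and $D = k[[x_1, \ldots, x_d]]$. As $I$ is homogeneous, $f \notin ID$. Extend $\mu$ to $R^+$, and extend the weighted order on $D$ to a valuation $\mu'$ on $D^+$. These valuations agree on $R$. Any two extensions of a valuation to an algebraic closure are conjugate (see \cite[Chapter VI, \S 7]{ZS}), so we can choose the embedding $R^+ \subseteq D^+$ such that $\mu'$ restricts to $\mu$. By Lemma \ref{socle} and Proposition \ref{bound}, $af \in IR^{+\mathrm{GR}}$ implies $\mu(a) \geq \min_i \deg x_i > 0$.
\end{proof}

The next statement says that paraclasses are not almost zero. For excellent rings it is \cite[Corollary 3.2]{BS}.

\begin{Cor}
Let $(R, \mathfrak{n})$ be a noetherian local domain of dimension $d \geq 1$ containing a field, with parameters $x_1, \ldots, x_d$. There is a $\mathbb{Q}$-valued valuation $\nu$ on $R^+$ such that $\nu(a) \geq 1$ whenever $a \in R^+$ annihilates the class $1/(x_1 \cdots x_d)$ in $H^d_{\mathfrak{n}}(R) \otimes_R R^+$.
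\end{Cor}
\begin{proof}
Let $S$ be a $d$-dimensional quotient of $\widehat{R}$ by a minimal prime. By flatness $R$ embeds in $S$. By Cohen's structure theorem (see \cite[\S 29]{Matsumura}), $S$ is finite over the power series ring $D = k[[x_1, \ldots, x_d]]$, where $k$ is a coefficient field. Hence $R^+ \subseteq S^+ = D^+$. An element $a$ annihilates the given class exactly when $aw^{t-1} \in (x_1^t, \ldots, x_d^t) R^+$ for some $t$, and Proposition \ref{bound} applies.
\end{proof}

\end{document}
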